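\documentclass[12pt]{amsart}
\usepackage{enumitem,amssymb,geometry,stmaryrd,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\MGL}{MGL}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\lc}{\llbracket}
\newcommand{\rc}{\rrbracket}
\newcommand{\fgl}{\mathbin{[+]}}

\newtheorem{thm}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}

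\begin{document}

\begin{abstract}
We give a short proof of Haution's description of the cobordism classes of smooth projective varieties on which a finite diagonalizable \(p\)-group acts with a fixed locus of given dimension.
We evaluate the fixed-point formula at torsion points of the universal formal group law over a suitable valued field.
A Newton polygon and Abhyankar's inequality then reduce the theorem to a count of monomials.
\end{abstract}

\title{Fixed loci of diagonalizable groups via torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Existence of fixed points}
How small can the fixed locus of a group action be, given the Chern numbers of the variety acted upon?
Haution answered this question for diagonalizable groups in \cite{Hau}.
The purpose of this note is to give a simpler proof of his result.

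Let \(k\) be any field, and \(p\) a prime number invertible in \(k\).
The essential case is that of a \emph{finite diagonalizable \(p\)-group}
\[
G=\mu_{q_1}\times\cdots\times\mu_{q_r},
\]
where each \(q_j>1\) is a power of \(p\).
We call \(r\) its rank and \(q=q_1\cdots q_r\) its order.

The Chern numbers of a smooth projective \(k\)-variety \(X\) are recorded by a class \(\lc X\rc\) in the Lazard ring \(\Laz\).
Let \(J(G)\subset\Laz\) be the subgroup generated by the classes of those \(X\) on which \(G\) can act without fixed points.
The Landweber ideal \(I_p(r)\subset\Laz\) is generated by the homogeneous classes of dimension at most \(p^{r-1}-1\) whose Chern numbers are all divisible by \(p\) (and \(I_p(0)=0\)).

\begin{thm}[{\cite[Theorem~1]{Hau}}]
\label{th:free}
If \(G\) is a finite diagonalizable \(p\)-group of rank \(r\), then \(J(G)=I_p(r)\).
\end{thm}

The corresponding statement for unitary manifolds is due to tom Dieck \cite{tD-actions}.

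\subsection{Fixed locus dimension}
For \(d\in\Nn\), let \(\Delta^d(G)\subset\Laz\) be the subgroup generated by the classes of those \(X\) on which \(G\) can act with \(\dim X^G=d\).
Let \(F^d_q\Laz\) be the subgroup generated by the products of homogeneous classes whose dimensions \(i_1,\ldots,i_n\) satisfy
\[
\lfloor i_1/q\rfloor+\cdots+\lfloor i_n/q\rfloor\le d.
\]
The main theorem, which we prove together with Theorem~\ref{th:free} in (\ref{th:final}), is the following.

\begin{thm}[{\cite[Theorem~2]{Hau}}]
\label{th:main}
If \(G\) is a finite diagonalizable \(p\)-group of rank \(r\) and order \(q\), then for every \(d\in\Nn\)
\[
\Delta^d(G)=F^d_q\Laz+I_p(r).
\]
\end{thm}

Before \cite{Hau}, this was known for involutions \cite{Hau-inv}, and tom Dieck had obtained a weaker statement for cyclic groups in topology \cite{tD-periodic}.
The bound that the theorem gives in terms of Chern numbers modulo \(p\) can also be proved with Chow rings, even in characteristic \(p\) \cite{Hau-modp}.

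\subsection{Strategy of the proof}
Explicit actions on hypersurfaces give the inclusions \(\supset\) in both theorems.
For the converse, we embed \(\Laz\) in a complete valued field \(K\) whose residue field contains \(\Laz/I_p(r)\).
The valuation is chosen so that the \(r\) generators of \(I_p(r)\) have \emph{rationally independent} values.
We realize the characters \(g\) of \(G\) as torsion points \(e_g\in K\) of the universal formal group law, and let \(K_0\) be the field they generate over \(\Qq\).
The proof rests on two estimates.
\begin{itemize}
\item[---]
The field \(K_0\) has \(q-1\) generators, and a Newton polygon shows that its value group has rank at least \(r\).
So its residue field has transcendence degree at most \(q-r\).
This is the number of polynomial generators of \(\Laz/I_p(r)\) of dimension \(<q\).
\item[---]
If \(\dim X^G\le d\), the fixed-point formula shows that \(\lc X\rc\) has the same residue as a polynomial over \(K_0\) of weight \(\le d\) in certain elements of \(K\), of which there are \(q\) in each weight \(n\ge1\).
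This is the number of polynomial generators of \(\Laz/I_p(r)\) whose dimension \(i\) satisfies \(\lfloor i/q\rfloor=n\).
\end{itemize}
The hypersurfaces already attain both bounds, so there is no room for further classes.

\subsection{Remarks}
\begin{para}
The explicit actions come from \cite[\S3]{Hau}, and those without fixed points go back to Floyd \cite{Floyd}.
The idea of proving their maximality by comparing transcendence degrees and then ranks is also Haution's \cite[\S7]{Hau}, building on tom Dieck \cite{tD-char}.
Evaluation at torsion points is the idea behind the characters of Hopkins--Kuhn--Ravenel \cite{HKR}, and Newton polygons are a standard tool for studying such points (see e.g.\ \cite{Lubin}).
\end{para}

\begin{para}
Our contribution is the choice of the valuation and the passage to its residue field.
In \cite[\S\S5--7]{Hau} one computes the equivariant cobordism ring of the point, proves that its localizations are Landweber exact, embeds a cobordism ring of bundles into one of them, and lifts algebraic and linear independence through a tower of \(r\) rings.
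These steps are replaced here by (\ref{prop:torsion}) and (\ref{lemm:residue}), which treat all of \(G\) at once.
We do not recover those structural results.
No statement of \cite{Hau} is used as an input, and the form of the concentration theorem that we need is proved in (\ref{prop:formula}).
\end{para}

\subsection{Organization of the paper}
Classical facts on the Lazard ring are gathered in \S\ref{sect:Lazard}, and the explicit actions in \S\ref{sect:actions}.
The first estimate is proved in \S\ref{sect:torsion} and the second in \S\ref{sect:formula}.
They are combined in \S\ref{sect:conclusion}.

\section{The Lazard ring}
\label{sect:Lazard}
This section sets up the notation.
Throughout, varieties are quasi-projective over \(k\), the prime \(p\) is invertible in \(k\), and \(\dim\varnothing=-\infty\).

\subsection{Chern numbers}
\begin{para}
The Lazard ring \(\Laz=\bigoplus_{i\ge0}\Laz_i\) carries the universal formal group law \(x\fgl y\), whose multiplication by \(n\) we write \([n](t)\).
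Let \(\exp(t)=t+\sum_{i\ge1}b_it^{i+1}\).
The law \(\exp(\exp^{-1}(x)+\exp^{-1}(y))\) identifies \(\Laz\) with a graded subring of \(\Zz[\bb]=\Zz[b_1,b_2,\ldots]\), where \(b_i\) has degree \(i\) \cite[II, \S7]{Adams}.
A smooth projective variety \(X\) has the class
\[
\lc X\rc=\sum_\alpha\deg c_\alpha(-T_X)\,b_{\alpha_1}\cdots b_{\alpha_n},
\]
where \(\alpha=(\alpha_1,\ldots,\alpha_n)\) ranges over partitions and \(c_\alpha\) is the Conner--Floyd Chern class in the Chow ring.
These classes lie in \(\Laz\) and generate it as a group \cite[Theorem~8.2]{Mer}.
We write \(c_{(i)}(x)\) for the coefficient of \(b_i\) in \(x\in\Laz\).
\end{para}

\begin{para}
\label{p:generators}
The ring \(\Laz\) is polynomial on elements \(\gamma_i\in\Laz_i\), \(i\ge1\).
A family \((\gamma_i)\) has this property precisely when \(c_{(i)}(\gamma_i)=\pm l\) if \(i+1\) is a power of a prime \(l\), and \(c_{(i)}(\gamma_i)=\pm1\) otherwise \cite[II, \S7]{Adams}.

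In particular the ring \(\Laz\) is generated by the classes of the Milnor hypersurfaces
\[
H_{m,n}=\{x_0y_0+\cdots+x_my_m=0\}\subset\Pp^m\times\Pp^n,\qquad 0\le m\le n,\quad n\ge1.
\]
Indeed, for \(i=m+n-1\ge1\) the number \(c_{(i)}(\lc H_{m,n}\rc)\) is \(-(i+1)\) if \(m=0\) and \(\binom{i+1}{m}\) if \(m\ge2\), and these integers have the required greatest common divisor.
\end{para}

\subsection{Landweber ideals}
Set \(L=\Laz\otimes\Zz_{(p)}\), and let \(I_p(\infty)\) be the kernel of \(\Laz\to\Fp[\bb]\).
Thus for \(n\ge1\) the ideal \(I_p(n)\) is generated by the homogeneous elements of \(I_p(\infty)\) of degree at most \(p^{n-1}-1\).

\begin{lemma}
\label{lemm:Landweber}
Let \(w_0=p\).
For each \(n\ge1\), let \(w_n\in I_p(\infty)\cap\Laz_{p^n-1}\) be such that \(p^2\nmid c_{(p^n-1)}(w_n)\).
\begin{enumerate}[label=(\roman*)]
\item Replacing \(\gamma_{p^n-1}\) with \(w_n\) for all \(n\ge1\) gives polynomial generators of the \(\Zz_{(p)}\)-algebra \(L\).
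\item For \(n\ge1\) we have \(I_p(n)=(w_0,\ldots,w_{n-1})\), and this ideal contains \(I_p(\infty)\cap\Laz_i\) for all \(i<p^n-1\).
\end{enumerate}
\end{lemma}
\begin{proof}
The map \(c_{(i)}\) vanishes on products of elements of positive degrees.
So modulo such products \(w_n\) is a multiple of \(\gamma_{p^n-1}\) by an integer prime to \(p\), which gives (i).
Hence \(\Laz/(w_0,w_1,\ldots)\) is the polynomial \(\Fp\)-algebra on the \(\gamma_i\) with \(i+1\) not a power of \(p\).
In \(\Fp[\bb]\), such a \(\gamma_i\) becomes a nonzero multiple of \(b_i\) plus a polynomial in \(b_1,\ldots,b_{i-1}\), so these elements remain algebraically independent.
Therefore \(I_p(\infty)=(w_0,w_1,\ldots)\), and (ii) follows by comparing degrees.
\end{proof}

\begin{para}
\label{p:v}
Write \([p](t)=\sum_{j\ge1}a_jt^j\), with \(a_j\in\Laz_{j-1}\), and set \(v_n=a_{p^n}\).
The formula \([p](t)=\exp(p\exp^{-1}(t))\) shows that \(v_0=p\) and that every \(a_j\) lies in \(I_p(\infty)\).
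Reading it modulo products of the \(b_i\) gives \(c_{(j-1)}(a_j)=p^j-p\) for \(j\ge2\).
So (\ref{lemm:Landweber}) applies with \(w_n=v_n\).
We denote the resulting generators by \(\ell_i\in\Laz_i\), so that
\[
L=\Zz_{(p)}[\ell_1,\ell_2,\ldots],\qquad \ell_{p^n-1}=v_n\quad\text{for }n\ge1.
\]
\end{para}

\section{Actions on hypersurfaces}
\label{sect:actions}
Here we prove the easy inclusions, using the actions of \cite[\S3]{Hau}.
In this section \(G\) is any diagonalizable group of finite type, with character group \(\widehat G\).

\subsection{Milnor hypersurfaces}
\begin{para}
\label{p:Delta}
If \(\dim X^G\le d\), then \(\lc X\rc=\lc X\sqcup\Pp^d\rc-\lc\Pp^d\rc\) lies in \(\Delta^d(G)\), as one sees by letting \(G\) act trivially on \(\Pp^d\).
Thus \(J(G)\subset\Delta^0(G)\subset\Delta^1(G)\subset\cdots\).
Since \((X\times Y)^G=X^G\times Y^G\), the subgroup \(J(G)\) is an ideal, and \(\Delta^d(G)\cdot\Delta^e(G)\subset\Delta^{d+e}(G)\).
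\end{para}

\begin{proposition}
\label{prop:Milnor}
If \(G\) has at least \(q\ge1\) characters, then \(F^d_q\Laz\subset\Delta^d(G)\).
\end{proposition}
\begin{proof}
Take distinct characters \(\chi_0,\ldots,\chi_{q-1}\), and extend the sequence by \(\chi_{j+q}=\chi_j\).
Let \(G\) act on \(\Pp^m\times\Pp^n\) with weight \(\chi_j\) on \(x_j\) and weight \(-\chi_j\) on \(y_j\).
This action preserves \(H_{m,n}\).
Its fixed locus is the union, over \(0\le a,b<q\), of the subvarieties \(P_{a,b}\) defined by \(x_j=0\) for \(j\not\equiv a\) and \(y_j=0\) for \(j\not\equiv b\) modulo \(q\).
We have
\[
\dim P_{a,b}\le(m+n-a-b)/q.
\]
Moreover \(P_{0,0}\) is irreducible, and is not contained in \(H_{m,n}\) because of the term \(x_0y_0\).
Hence \(\dim(H_{m,n})^G\le(m+n-1)/q\).

By (\ref{p:generators}), the group \(\Laz_i\) is generated by classes of \(i\)-dimensional products of Milnor hypersurfaces, and these have a fixed locus of dimension at most \(i/q\).
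So \(\Laz_i\subset\Delta^{\lfloor i/q\rfloor}(G)\), and we conclude by (\ref{p:Delta}).
\end{proof}

\subsection{Fermat hypersurfaces}
\begin{proposition}
\label{prop:Fermat}
If \(G\) is a finite diagonalizable \(p\)-group of rank \(r\), then \(I_p(r)\subset J(G)\).
\end{proposition}
\begin{proof}
Let \(V_n\subset\Pp^{p^n}\) be the smooth hypersurface \(\sum_jx_j^p=0\), of dimension \(i=p^n-1\).
In its Grothendieck group we have \(-T_{V_n}=\Oc(p)+1-(p^n+1)\Oc(1)\).
So its Chern numbers are multiples of \(\deg c_1(\Oc(1))^i=p\).
We also find \(\lc V_0\rc=p\), and \(c_{(i)}(\lc V_n\rc)=p(p^i-p^n-1)\) for \(n\ge1\).
By (\ref{lemm:Landweber}), the classes \(\lc V_n\rc\) with \(n<r\) generate \(I_p(r)\).

The group \(G\) has \(p^r\) characters killed by \(p\).
For \(n<r\), let it act on the \(p^n+1\) coordinates through distinct such characters.
Then \(V_n\) is invariant.
The fixed locus of \(\Pp^{p^n}\) consists of the coordinate points, which are not on \(V_n\).
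\end{proof}

\section{Torsion points}
\label{sect:torsion}
This section contains the first estimate, and involves no geometry.
Here and in \S\ref{sect:formula} we fix a finite diagonalizable \(p\)-group \(G=\mu_{q_1}\times\cdots\times\mu_{q_r}\) of rank \(r\ge1\) and order \(q\).
We let \(g_j\in\widehat G\) be the projection to \(\mu_{q_j}\).

\subsection{A valuation on the Lazard ring}
\begin{para}
\label{p:K}
Choose real numbers \(\lambda_1>\cdots>\lambda_r>0\) which are linearly independent over \(\Qq\), and set
\[
\omega_n=\sum_{j=n+1}^r(p^j-p^{j-1})\lambda_j,\qquad\text{so that }\omega_0>\cdots>\omega_r=0.
\]
Let \(D\) be the set of positive integers other than the \(r-1\) numbers \(p^n-1\) with \(0<n<r\).
Let \(\nu\) be the \(p\)-adic valuation of \(\Qq\), scaled so that \(\nu(p)=\omega_0\).
Extend it to \(\Qq[\ell_1,\ell_2,\ldots]\) by setting
\[
\nu(v_n)=\omega_n\quad\text{for }0<n<r,\qquad\nu(\ell_i)=0\quad\text{for }i\in D,
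\]
and giving a polynomial the least of the values of its terms.
Note that \(\nu(v_n)=\omega_n\) also holds for \(n=0\) and \(n=r\).

Extend \(\nu\) to an algebraic closure of the fraction field, and complete.
The result is a complete algebraically closed field \(K\) with a real valuation.
We denote by \(R\) its valuation ring, by \(\mm\) the maximal ideal, and by \(x\mapsto\bar x\) the map to the residue field \(\kappa=R/\mm\).
By construction \(L\subset R\) and \(L\cap\mm=(v_0,\ldots,v_{r-1})\).
Therefore
\[
\Laz/I_p(r)=\Fp[\bar\ell_i,\ i\in D]\subset\kappa,
\]
and the elements \(\bar\ell_i\) for \(i\in D\) are algebraically independent over \(\Fp\).
\end{para}

\begin{para}
\label{p:Newton}
The \emph{Newton polygon} of a nonzero series \(\sum_jf_jt^j\in R[[t]]\) is the lower convex hull of the points \((j,\nu(f_j))\).
For \(\lambda>0\), the number of zeros of the series having valuation \(\lambda\), counted with multiplicities, is the width of the edge of slope \(-\lambda\).
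This is classical, see \cite{Lazard}.
\end{para}

\subsection{The field generated by the torsion points}
The series \(x\fgl y\) converges on \(\mm\) and makes it an abelian group.

\begin{proposition}
\label{prop:torsion}
There is an injective group morphism \(\widehat G\to(\mm,\fgl)\), written \(g\mapsto e_g\), such that each of \(\lambda_1,\ldots,\lambda_r\) is the valuation of some \(e_g\).
\end{proposition}
\begin{proof}
Let \(1\le n\le r\).
For \(j<p^n\), the coefficient \(a_j\) of \([p](t)\) lies in \((v_0,\ldots,v_{n-1})\) by (\ref{lemm:Landweber}), so \(\nu(a_j)\ge\omega_{n-1}\).
The descending part of the Newton polygon of \([p](t)\) thus has vertices
\[
(1,\omega_0),\ (p,\omega_1),\ \ldots,\ (p^r,0),
\]
and slopes \(-\lambda_1<\cdots<-\lambda_r\).
So \([p](t)\) has \(p^r\) zeros in \(\mm\), namely \(0\) and, for each \(n\), exactly \(p^n-p^{n-1}\) zeros of valuation \(\lambda_n\).

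These zeros are simple.
Indeed, let \(h(t)\) be the coefficient of \(y\) in \(t\fgl y\), so that \(h(0)=1\).
The identity \([p](t\fgl y)=[p](t)\fgl[p](y)\) gives \([p]'(t)\,h(t)=p\,h([p](t))\), and at a zero of \([p](t)\) the right-hand side is \(p\ne0\).
The \(p\)-torsion subgroup of \((\mm,\fgl)\) is therefore an \(\Fp\)-vector space of dimension \(r\).
Pick a basis \(z_1,\ldots,z_r\).

For \(z\in\mm\), the Newton polygon of \([p](t)-z\) has a descending edge, so the group \((\mm,\fgl)\) is \(p\)-divisible.
We may thus choose \(e_{g_j}\in\mm\) with \([q_j/p](e_{g_j})=z_j\).
This defines a morphism \(\widehat G\to(\mm,\fgl)\) which is bijective on the \(p\)-torsion subgroups.
It is therefore injective, and its image contains all the zeros of \([p](t)\).
\end{proof}

\begin{para}
We fix such a morphism.
Let \(K_0\subset K\) be the subfield generated over \(\Qq\) by the \(q-1\) elements \(e_g\) with \(g\ne0\), and let \(\kappa_0\subset\kappa\) be its residue field.
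\end{para}

The next lemma is a case of Abhyankar's inequality \cite{Abh}.

\begin{lemma}
\label{lemm:residue}
The field \(\kappa_0\) has transcendence degree at most \(q-r\) over \(\Fp\).
\end{lemma}
\begin{proof}
Let \(u_1,\ldots,u_m\in K_0\cap R\) have algebraically independent residues.
If \(P\) is a nonzero polynomial over \(\Qq\), then \(\nu(P(u))\in\Zz\omega_0\), because after scaling by a power of \(p\) the polynomial has coefficients in \(\Zz_{(p)}\) and is nonzero modulo \(p\).

Choose \(y_1,\ldots,y_{r-1}\in K_0\) with \(\nu(y_n)=\lambda_n\).
The numbers \(\omega_0,\lambda_1,\ldots,\lambda_{r-1}\) are linearly independent over \(\Qq\).
So in a nonempty sum \(\sum_\beta P_\beta(u)\,y_1^{\beta_1}\cdots y_{r-1}^{\beta_{r-1}}\) with all \(P_\beta\ne0\), the terms have distinct finite valuations, and the sum is nonzero.
Thus \(u_1,\ldots,u_m,y_1,\ldots,y_{r-1}\) are algebraically independent over \(\Qq\).
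Since \(K_0\) has \(q-1\) generators, we get \(m+r-1\le q-1\).
\end{proof}

\section{The fixed-point formula}
\label{sect:formula}
To a \(G\)-action on \(X\) we now attach an element \(\Phi(X)\in K\), which is computed on the fixed locus and has the same residue as \(\lc X\rc\).

\subsection{Algebraic cobordism}
\begin{para}
\label{p:Omega}
For a smooth variety \(Y\), set \(\Omega^n(Y)=\MGL^{2n,n}(Y)\otimes\Zz_{(p)}\), where \(\MGL\) is Voevodsky's cobordism spectrum, and \(\Omega(Y)=\bigoplus_n\Omega^n(Y)\).
This is an oriented cohomology theory in the sense of \cite[Definition~1.1.2]{LM}, see \cite{Panin}.
So it has pull-backs and projective push-forwards, and satisfies the projection formula, transverse base change, homotopy invariance and the projective bundle theorem.
Its Chern classes are nilpotent and obey the splitting principle.
For \(Y\) projective, we write \(\int_Y\) for the push-forward to the point.
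We use three further standard facts.
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item \label{p:Omega:point}
The formal group law of \(\Omega\) induces an isomorphism \(L\simeq\Omega(k)\), under which \(L_i=\Omega^{-i}(k)\) and \(\lc Y\rc=\int_Y1\).
\item \label{p:Omega:loc}
If \(i\colon Z\to Y\) is a closed immersion of smooth varieties, the sequence
\[
\Omega(Z)\xrightarrow{i_*}\Omega(Y)\to\Omega(Y\smallsetminus Z)\to0
\]
is exact, and \(i^*i_*\) is multiplication by the top Chern class of the normal bundle.
\item \label{p:Omega:support}
If \(x,x'\in\Omega(Y)\) vanish on open subsets \(U,U'\) respectively, then \(xx'\) vanishes on \(U\cup U'\).
\end{enumerate}
The isomorphism in (i) is \cite[Proposition~8.2]{Hoyois}.
The formula for \(\lc Y\rc\) is the Riemann--Roch theorem for the orientation \(\exp(c_1)\) of motivic cohomology with coefficients in \(\Zz[\bb]\), see \cite[Remark~2.16]{Panin} and \cite[\S4]{Mer}.
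Facts (ii) and (iii) come from the long exact sequence, Thom isomorphism and products of cohomology with supports.
Surjectivity in (ii) holds because \(\MGL^{2n+1,n}(Z)\otimes\Zz_{(p)}=0\), which follows from the same vanishing in motivic cohomology by the spectral sequence \cite[(8.14)]{Hoyois}.
\end{para}

\subsection{Evaluation at torsion points}
\begin{para}
Let \(\Lambda=L[[t_1,\ldots,t_r]]\) be the full power series ring.
For \(g=\sum_jn_jg_j\in\widehat G\) with \(0\le n_j<q_j\), put
\[
t_g=[n_1](t_1)\fgl\cdots\fgl[n_r](t_r)\in\Lambda.
\]
Let \(S\subset\Lambda\) be the multiplicative set generated by the \(t_g\) with \(g\ne0\).
Substituting \(e_{g_j}\) for \(t_j\) defines a morphism of \(L\)-algebras \(\theta\colon\Lambda\to R\).
It kills each \([q_j](t_j)\) and sends \(t_g\) to \(e_g\).
As \(e_g\ne0\) for \(g\ne0\), it extends to \(\theta\colon S^{-1}\Lambda\to K\).
\end{para}

\begin{definition}
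Let \(X\) be a smooth projective variety with a \(G\)-action.
Then \(X^G\) is smooth, and the trivial character does not occur in its normal bundle \cite[Proposition~A.8.10]{CGP}.
Write that bundle as \(\bigoplus_{g\ne0}N_g\otimes\Lc_g\), where \(G\) acts trivially on \(N_g\), and \(\Lc_g\) is the line of weight \(g\).
Consider the class
\[
\varepsilon=\prod_{g\ne0}\ \prod_{y}\,(t_g\fgl y)\in\Omega(X^G)\otimes_L\Lambda,
\]
where \(y\) ranges over the Chern roots of \(N_g\).
On each connected component of \(X^G\), this is a polynomial over \(\Lambda\) in the Chern classes of the \(N_g\), with constant term in \(S\).
Since Chern classes are nilpotent, \(\varepsilon\) is invertible in \(\Omega(X^G)\otimes_LS^{-1}\Lambda\).
We set
\[
\Phi(X)=\theta\Big(\int_{X^G}\varepsilon^{-1}\Big)\in K.
\]
\end{definition}

The following proof is the usual localization argument (compare \cite{tD-integrality,Hau-conc}), carried out on Totaro's approximations \cite{Totaro} to the classifying space of \(G\).

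\begin{proposition}
\label{prop:formula}
We have \(\Phi(X)\in\lc X\rc+\mm\).
\end{proposition}
\begin{proof}
For \(m\ge1\), the group \(G\) acts freely on \(E_m=\prod_j(\Lc_{g_j}^{\oplus m}\smallsetminus0)\).
Set \(B_m=E_m/G\), and \(Y_m=(Y\times E_m)/G\) for any smooth variety \(Y\) with a \(G\)-action.
The \(j\)-th factor of \(B_m\) is the complement of the zero section in the line bundle \(\Oc(q_j)\) over \(\Pp^{m-1}\), and \((\Lc_{g_j})_m\) is the pull-back of \(\Oc(1)\).
The projective bundle theorem, homotopy invariance and (\ref{p:Omega}.\ref{p:Omega:loc}), applied to one factor at a time, give
\[
\Omega(B_m)=\Lambda/\big(t_j^m,\ [q_j](t_j)\ :\ 1\le j\le r\big),
\]
where \(t_g\) corresponds to the first Chern class of \((\Lc_g)_m\).

As \(G\) is finite, \(X\) is covered by invariant affine open subsets.
In each of them the fixed locus is cut out by the homogeneous functions of nonzero weight.
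So \(X\smallsetminus X^G\) is a finite union of invariant open subsets \(U\), each carrying an invertible function of nonzero weight.
Such a function trivializes some \(\Lc_g\) with \(g\ne0\) equivariantly over \(U\), so \(t_g\) vanishes in \(\Omega(U_m)\).
By (\ref{p:Omega}.\ref{p:Omega:support}), there is an element \(s\in S\) which vanishes in \(\Omega((X\smallsetminus X^G)_m)\) for all \(m\).
After multiplying \(s\) by an element of \(S\), we may also write \(s=\varepsilon w\) with \(w\in\Omega(X^G)\otimes_L\Lambda\).

Consider the closed immersion \(i\colon X^G\times B_m\to X_m\).
The top Chern class of its normal bundle is the image of \(\varepsilon\).
By (\ref{p:Omega}.\ref{p:Omega:loc}) we have \(s=i_*(z)\) for some \(z\in\Omega(X^G\times B_m)\), and applying \(i^*\) gives \(s=\varepsilon z\).
Hence \(sz=w\varepsilon z=sw\), and so \(s^2=s\,i_*(w)\) in \(\Omega(X_m)\).
Pushing forward to \(B_m\), we obtain
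\[
s^2\xi_m=s\int_{X^G}w\quad\text{in }\Omega(B_m),
\]
where \(\xi_m\in\Lambda\) is a lift of the push-forward of \(1\in\Omega(X_m)\).

Applying \(\theta\), we see that \(\theta(s)^2\big(\theta(\xi_m)-\Phi(X)\big)\) lies in the ideal of \(R\) generated by \(e_{g_1}^m,\ldots,e_{g_r}^m\).
Since \(\theta(s)\) is nonzero and independent of \(m\), it follows that \(\theta(\xi_m)-\Phi(X)\in\mm\) for large \(m\).
Finally, the fiber of the smooth morphism \(X_m\to B_m\) over the image of a rational point of \(E_m\) is \(X\).
So the constant term of \(\xi_m\) is \(\lc X\rc\), and \(\theta(\xi_m)\in\lc X\rc+\mm\).
\end{proof}

\begin{para}
\label{p:W}
For \(i\ge1\) and \(g\in\widehat G\), define \(f_{i,g}\in K\) by
\[
f_{i,0}=\ell_i,\qquad(e_g\fgl y)^{-1}=e_g^{-1}+\sum_{i\ge1}f_{i,g}\,y^i\in K[[y]]\quad\text{for }g\ne0.
\]
Give the symbol \(f_{i,g}\) the weight \(i\), and let \(W_d\subset K\) be the \(K_0\)-subspace spanned by the monomials of weight \(\le d\) in the \(f_{i,g}\).
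Then
\[
W_0=K_0\qquad\text{and}\qquad\dim_{K_0}W_d\le\rho(d),
\]
where \(\rho(d)\) is the number of monomials of weight \(\le d\) in a set of variables having exactly \(q\) members of each weight \(1,2,\ldots\)
\end{para}

\begin{lemma}
\label{lemm:W}
If \(\dim X^G\le d\), then \(\Phi(X)\in W_d\).
\end{lemma}
\begin{proof}
Let \(Z\) be a connected component of \(X^G\).
The image of \(\varepsilon^{-1}\) in \(\Omega(Z)\otimes_LK\) is
\[
\prod_{g\ne0}\ \prod_y\Big(e_g^{-1}+\sum_{i\ge1}f_{i,g}\,y^i\Big).
\]
This expands as a \(K_0\)-linear combination of terms \(c\otimes M\), where \(M\) is a monomial in the \(f_{i,g}\), of weight \(n\) say, and \(c\in\Omega^n(Z)\) is a polynomial in Chern classes.
The element \(\int_Zc\) lies in \(L_{\dim Z-n}\), so it is a \(\Qq\)-linear combination of monomials of weight \(\dim Z-n\) in the \(f_{i,0}\).
Thus \(M\int_Zc\in W_d\).
\end{proof}

\section{Conclusion}
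\label{sect:conclusion}
It remains to compare the two estimates with the actions of \S\ref{sect:actions}.

\subsection{Diagonalizable \texorpdfstring{\(p\)}{p}-groups}
\begin{theorem}
\label{th:final}
Let \(k\) be a field of characteristic different from \(p\), and \(G\) a finite diagonalizable \(p\)-group over \(k\) of rank \(r\) and order \(q\).
Then \(J(G)=I_p(r)\), and \(\Delta^d(G)=F^d_q\Laz+I_p(r)\) for every \(d\in\Nn\).
\end{theorem}
\begin{proof}
If \(G\) is trivial, then \(J(G)=0\) and \(\Delta^d(G)=\Laz_0\oplus\cdots\oplus\Laz_d=F^d_1\Laz\).
So assume that \(r\ge1\).
The inclusions \(\supset\) follow from (\ref{p:Delta}), (\ref{prop:Milnor}) and (\ref{prop:Fermat}).
If \(X^G=\varnothing\), then \(\Phi(X)=0\), so \(\lc X\rc\in\Laz\cap\mm=I_p(r)\) by (\ref{prop:formula}).
This proves that \(J(G)=I_p(r)\).

Let \(\overline W_d\) be the image of \(W_d\cap R\) in \(\kappa\).
By (\ref{prop:formula}) and (\ref{lemm:W}), it contains the image of \(\Delta^d(G)\), hence that of \(F^d_q\Laz\).
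It is a \(\kappa_0\)-vector space, and
\[
\overline W_0=\kappa_0,\qquad\dim_{\kappa_0}\overline W_d\le\rho(d).
\]
Indeed any \(\rho(d)+1\) elements of \(W_d\cap R\) satisfy a nontrivial \(K_0\)-linear relation by (\ref{p:W}).
After division by a coefficient of least valuation, it reduces to a nontrivial \(\kappa_0\)-linear relation.

Since \(q\ge p^r\), the set \(D\) contains every integer \(i\ge q\), and exactly \(q-r\) integers \(i<q\).
For the latter we have \(\ell_i\in F^0_q\Laz\), so \(\bar\ell_i\in\overline W_0=\kappa_0\).
By (\ref{p:K}) and (\ref{lemm:residue}), these \(q-r\) elements form a transcendence basis of \(\kappa_0\) over \(\Fp\).
It follows that \emph{the elements \(\bar\ell_i\) for \(i\ge q\) are algebraically independent over \(\kappa_0\)}.

Give \(\bar\ell_i\) the weight \(\lfloor i/q\rfloor\).
Among the \(\bar\ell_i\) with \(i\ge q\) there are \(q\) of each positive weight, so they form \(\rho(d)\) monomials of weight \(\le d\).
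These monomials are linearly independent over \(\kappa_0\), and they lie in \(\overline W_d\) because they come from \(F^d_q\Laz\).
They are therefore a basis of \(\overline W_d\).

Now let \(x\in\Delta^d(G)\).
By (\ref{p:K}), we may write \(\bar x\) as a polynomial in the \(\bar\ell_i\) with \(i\ge q\), with coefficients in the subring \(\Fp[\bar\ell_i,\ i<q]\) of \(\kappa_0\).
Since \(\bar x\in\overline W_d\), and since such an expression with coefficients in \(\kappa_0\) is unique, only monomials of weight \(\le d\) occur.
Hence \(\bar x\) lies in the image of \(F^d_q\Laz\), that is, \(x\in F^d_q\Laz+I_p(r)\).
\end{proof}

\subsection{Other diagonalizable groups}
\begin{para}
For completeness we recall the reduction of the general case to (\ref{th:final}), as in \cite[\S8]{Hau}.
Let \(G\) be diagonalizable of finite type, and assume that the torsion subgroup of \(\widehat G\) has order invertible in \(k\).

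If \(G\) has characters of two distinct prime orders \(p\) and \(p'\), it acts without fixed points on \(\mu_p\) and on \(\mu_{p'}\).
Then \(1\in J(G)\), so \(J(G)=\Delta^d(G)=\Laz\).
Otherwise \(G=G'\times\Gm^n\), where \(G'\) is a finite diagonalizable \(p\)-group for some prime \(p\) invertible in \(k\).
Borel's fixed-point theorem, applied to \(X^{G'}\), shows that \(J(G)=J(G')\).
If \(n\ge1\), then (\ref{prop:Milnor}) applies for every \(q\), and gives \(\Delta^d(G)=\Laz\) for all \(d\in\Nn\).
\end{para}

\end{document}
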